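\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}

\title{Density of $C_{-4}$-critical signed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $C_{-4}$-critical signed graph is a minimal signed bipartite simple graph with no homomorphism to the negative $4$-cycle. Naserasr, Pham and Wang showed that such a signed graph on $n$ vertices has at least $\frac{4n}{3}$ edges, unless it is a certain signed graph $\hat W$ on $7$ vertices.

We give a short, self-contained proof that does not use the potential method. Delete the vertices of degree $2$. If there were fewer than $\frac{4n}{3}$ edges, then some remaining component is a tree whose vertices all had degree $3$. A Brooks-type lemma extends a coloring to any such tree, with a single exception, and that exception is $\hat W$.
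\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$H$-colorable} if it has a \emph{homomorphism} to $H$, that is, a map from $V(G)$ to $V(H)$ sending edges to edges. The minimal graphs that are not $H$-colorable are called \emph{$H$-critical}, a notion going back to Catlin~\cite{Ca88}. A lower bound on their number of edges shows that all sufficiently sparse graphs are $H$-colorable.

For the triangle, Kostochka and Yancey~\cite{KY14} obtained the bound $\frac{5n-2}{3}$, where $n$ is the number of vertices, by what is now called the potential method. The method was carried over to $C_5$ in~\cite{DP17}, to $C_7$ in~\cite{PS22}, and to circular $3$-coloring of signed graphs in~\cite{BHNSW}. Naserasr, Pham and Wang~\cite{NPW22} applied it to the negative $4$-cycle $C_{-4}$. Strengthening a result of~\cite{CNS20}, they proved that every $C_{-4}$-critical signed graph other than one signed graph $\hat W$ has at least $\frac{4n}{3}$ edges.

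Their proof, the only earlier one we know, starts from a minimum counterexample. It bounds the potential of every subgraph, excludes overlapping $4$-cycles, identifies two neighbors of a vertex of degree $3$, and ends with discharging. As the identification may create $\hat W$, it also needs a case analysis of all the ways of adding a vertex of degree $2$ to two signed graphs on nine vertices.

In this work we replace all of these steps by one lemma on coloring trees and one counting identity. The lemma is an analogue of Brooks' theorem~\cite{Br41} for maximum degree $3$, with $\hat W$ in the role of $K_4$. Bounding the density of a critical graph through the components formed by its vertices of low degree is an idea of Gallai~\cite{Ga63}. Passing forbidden colors from a leaf to its neighbor is also a standard device; it is used for signed trees in~\cite{NSWX}.

Section~\ref{sec:hom} gives the terminology and writes homomorphisms to $C_{-4}$ as equations over $\Z_2$. Section~\ref{sec:critical} contains the proof, which relies on no outside result. In Section~\ref{sec:tight} we recall why the bound is tight and how it applies to planar graphs.

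\section{Signed graphs and homomorphisms to $C_{-4}$}\label{sec:hom}

We write signs additively. A \emph{signed graph} $\hat G=(G,\sigma)$ is thus a graph $G$ with a map $\sigma:E(G)\to\Z_2$, the edges of sign $0$ being \emph{positive} and those of sign $1$ \emph{negative}. The sign of a path or a cycle is the sum of the signs of its edges. To \emph{switch} at a vertex is to add $1$ to the sign of each edge at that vertex. A \emph{homomorphism} of $\hat G$ to $\hat H$ consists of switching at some vertices of $\hat G$ and then mapping $V(G)$ to $V(H)$ so that each edge goes to an edge of the same sign. Isomorphism is likewise taken up to switching.

The \emph{negative $4$-cycle} $C_{-4}$ has parts $\{p_0,p_1\}$ and $\{q_0,q_1\}$, and its edge $p_iq_j$ has sign $ij$. As in~\cite{NPW22}, a signed bipartite graph with no negative $2$-cycle is \emph{$C_{-4}$-critical} if all its proper subgraphs map to $C_{-4}$ while the signed graph itself does not. One of two parallel edges of equal sign is redundant, so a $C_{-4}$-critical signed graph is simple.

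\subsection{$C_{-4}$-coloring with four colors}

A \emph{color} is a pair $(a,s)\in\Z_2^2$, and $a$ is its \emph{type}. A \emph{coloring} of $\hat G$ gives each vertex $v$ a color $(a(v),s(v))$ so that
\begin{equation}\label{eq:edge}
s(u)+s(v)+a(u)a(v)=\sigma(uv)\qquad\text{for every edge } uv.
\end{equation}
A color records the image of a vertex and whether we switch there. This point of view is well known~\cite{BG09}, and it is used in~\cite{NPW22} to relate $C_{-4}$ to $4$-coloring.

\begin{observation}\label{obs:model}
A signed bipartite graph maps to $C_{-4}$ if and only if it has a coloring.
\end{observation}

\begin{proof}
Given a coloring, switch at the vertices with $s(v)=1$, and send $v$ to $p_{a(v)}$ or to $q_{a(v)}$ according to its part. By~\eqref{eq:edge}, this is a homomorphism. Given a homomorphism, let $a(v)$ be the index of the image of $v$, and let $s(v)=1$ exactly at the switched vertices. Then~\eqref{eq:edge} holds.
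\end{proof}

Along an edge $wv$, the color $(a,s)$ at $w$ \emph{allows} at $v$ the two colors that satisfy~\eqref{eq:edge}, namely $(0,s+\sigma(wv))$ and $(1,s+a+\sigma(wv))$. Hence:

\begin{observation}\label{obs:edge}
Along an edge $wv$, each color at $w$ allows exactly one color of each type at $v$. Each pair of colors of different types arises in this way from exactly one color at $w$.
\end{observation}

\begin{observation}\label{obs:path}
Let $uzv$ be a path of sign $\varepsilon$. Colors at $u$ and $v$ extend to a coloring of the path if and only if
\begin{equation}\label{eq:link}
s(u)+s(v)+t\,\bigl(a(u)+a(v)\bigr)=\varepsilon\qquad\text{for some } t\in\Z_2.
\end{equation}
This holds whenever $u$ and $v$ have different types. A color at either end excludes exactly one color at the other end.
\end{observation}

\begin{proof}
If $z$ has type $t$, then each of the two edges prescribes $s(z)$, and the equation in~\eqref{eq:link} says that the two values agree. It has no solution $t$ precisely when $a(u)=a(v)$ and $s(u)+s(v)\neq\varepsilon$.
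\end{proof}

\section{Structure of $C_{-4}$-critical signed graphs}\label{sec:critical}

The signed graph $\hat W$ is obtained from a star with three positive edges by joining each pair of leaves with a new negative path of length $2$ (Figure~\ref{fig:W}). It has $7$ vertices and $9$ edges. Any two leaves of the star are joined by paths of length $2$ of both signs, so by~\eqref{eq:link} they would need different types in a coloring. As there are only two types, $\hat W$ does not map to $C_{-4}$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=0pt,minimum size=2.6mm}]
\node[vx] (w) at (0,0) {};
\foreach \i/\ang in {1/90,2/210,3/330} {\node[vx] (v\i) at (\ang:1.4) {};}
\foreach \i/\ang in {1/150,2/270,3/30} {\node[vx] (z\i) at (\ang:1.4) {};}
\foreach \i/\j in {1/2,2/3,3/1} {
  \draw[very thick,blue] (w)--(v\i);
  \draw[very thick,blue] (v\i)--(z\i);
  \draw[very thick,red,dashed] (z\i)--(v\j);
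}
\begin{scope}[xshift=5.5cm]
\node[vx] (x) at (0,0) {};
\foreach \i/\ang in {1/90,2/210,3/330} {\node[vx] (y\i) at (\ang:1.4) {};}
\foreach \i/\j in {1/2,2/3,3/1} {
  \draw[very thick,blue] (x)--(y\i);
  \draw[very thick,dotted] (y\i) to[bend right=45] (y\j);
}
\end{scope}
\end{tikzpicture}
\caption{$\hat W$ (negative edges dashed) and an exceptional tree (links dotted)}
\label{fig:W}
\end{figure}

The following basic properties are also noted in~\cite{NPW22}.

\begin{lemma}\label{lem:basic}
A $C_{-4}$-critical signed graph $\hat G$ is connected, has minimum degree at least $2$, and has no two adjacent vertices of degree $2$.
\end{lemma}

\begin{proof}
Components can be colored separately, and a vertex of degree at most $1$ can be colored last. If $x'xyy'$ is a path in which $x$ and $y$ have degree $2$, color $\hat G-\{x,y\}$. The edge $x'x$ allows two colors at $x$ and the path $xyy'$ excludes only one, so the coloring extends to $\hat G$, a contradiction.
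\end{proof}

\subsection{Coloring trees with constraints}

We want to extend a coloring to a tree that is surrounded by vertices of degree $2$. By Observation~\ref{obs:path}, each of these vertices imposes a \emph{constraint} of one of two kinds.
\begin{itemize}
\item A \emph{ban} at a vertex forbids one specified color there.
\item A \emph{link} of sign $\varepsilon$ between distinct vertices $u$ and $v$ requires~\eqref{eq:link}.
\end{itemize}
A \emph{constrained tree} is a signed tree with a family of constraints, repetitions being permitted. Its colorings must satisfy the constraints as well as~\eqref{eq:edge}. The words edge, leaf and neighbor always refer to the tree and not to the links. The \emph{load} of a vertex is the total number of edges, bans and links at it.

A constrained tree is \emph{exceptional} if it consists of a star with center $w$ and three leaves, together with one link of sign $\sigma(uw)+\sigma(wv)+1$ for each pair $u,v$ of leaves. In particular, an exceptional tree has no ban, and all its loads equal $3$. Replacing each of its links by a path of length $2$ of the same sign gives $\hat W$, up to switching.

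\begin{lemma}\label{lem:tree}
A constrained tree $T$ with all loads at most $3$ has a coloring unless it is exceptional.
\end{lemma}

\begin{proof}
Let $T$ be non-exceptional. We use induction on the number of vertices. A single vertex has four colors and at most three bans, so assume that $T$ has an edge. By adding bans, which cannot make $T$ exceptional, we may assume that each leaf has exactly two constraints. Every other vertex has at most one.

\medskip\noindent
\textbf{Case 1.} Some leaf $v$ has a ban.

Let $c$ be the banned color and let $w$ be the neighbor of $v$. Let $b$ and $b'$ be the two colors whose type differs from that of $c$. At most one of them is banned at $v$, so we may assume that $b$ is not. Delete $v$ and its two constraints, and add the following bans, which are well defined by Observations~\ref{obs:edge} and~\ref{obs:path}.
\begin{itemize}
\item At $w$, ban the color that allows the pair $\{c,b'\}$ at $v$.
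\item If the second constraint at $v$ was a link to $u$, ban at $u$ the color that excludes $b$ at $v$.
\end{itemize}
Each new ban replaces a deleted edge or link, so no load increases. The smaller tree has a ban, so it is not exceptional, and we color it by induction.

If the color of $w$ allows $b$ at $v$, we use $b$, which satisfies both constraints at $v$. Otherwise it allows $b'$ and hence, by the new ban at $w$, does not allow $c$. Both allowed colors then satisfy the first constraint at $v$, and the second constraint excludes at most one of them.

\medskip\noindent
\textbf{Case 2.} The links contain an odd cycle $v_1v_2\cdots v_k$.

Each $v_i$ has two links, so it is a leaf and has no further constraint. Its neighbor $w_i$ is not a leaf, because $T$ has at least $k\geq3$ vertices. With indices modulo $k$, let $\varepsilon_i$ be the sign of the link $v_iv_{i+1}$, and put
\[
\delta_i=\sigma(w_iv_i)+\varepsilon_i+\sigma(v_{i+1}w_{i+1}).
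\]
If $w_i=w_{i+1}$ and $\delta_i=1$ for all $i$, then the load of the common neighbor forces $k=3$, and $T$ is exceptional. After shifting the indices, we may therefore assume that $w_k\neq w_1$ or $\delta_k=0$.

Delete $v_1,\dots,v_k$ and their links. If $w_k\neq w_1$, add a link of sign $\delta_k$ between these two vertices. No load increases, and the sum of the loads of the remaining vertices drops by at least $k-2>0$. Thus the smaller tree is not exceptional, and we color it by induction. For some $t\in\Z_2$ we then have
\[
s(w_k)+s(w_1)+t\,\bigl(a(w_k)+a(w_1)\bigr)=\delta_k.
\]
Indeed, the new link gives this when $w_k\neq w_1$, and otherwise both sides are $0$.

Give $v_1,v_2,\dots,v_k$ the alternating types $t,t+1,\dots,t$, and give each $v_i$ the color of its type that $w_i$ allows. Every link of the cycle except $v_kv_1$ joins different types and so is satisfied. The last link is satisfied too, since~\eqref{eq:edge} and the equation above give
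\[
s(v_k)+s(v_1)=\sigma(w_kv_k)+\sigma(w_1v_1)+\delta_k=\varepsilon_k .
\]

\medskip\noindent
\textbf{Case 3.} No leaf has a ban, and the links form a bipartite multigraph.

A vertex with a ban is not a leaf, so it has no other constraint. We can therefore choose the types so that the ends of each link have different types and each vertex with a ban avoids the type of its banned color. All constraints now hold, whatever $s$ is. Since $T$ is a tree, we can solve~\eqref{eq:edge} for $s$, one edge at a time, starting from any vertex.
\end{proof}

\subsection{Edge-density}

\begin{theorem}[Naserasr, Pham and Wang~\cite{NPW22}]\label{thm:main}
Every $C_{-4}$-critical signed graph $\hat G$ either is isomorphic to $\hat W$ or satisfies
\[
|E(G)|\geq\frac{4|V(G)|}{3}.
\]
\end{theorem}

\begin{proof}
Let $D$ be the set of vertices of degree $2$. By Lemma~\ref{lem:basic}, $D$ is independent and all other vertices have degree at least $3$. For a component $K$ of $G-D$, let $n_K$ and $m_K$ be its numbers of vertices and edges, and let $r_K$ be the number of edges between $K$ and $D$. Then
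\[
|E(G)|=\sum_K(m_K+r_K),\qquad
|V(G)|=\sum_K\Bigl(n_K+\frac{r_K}{2}\Bigr),\qquad
\sum_{v\in V(K)}d_G(v)=2m_K+r_K,
\]
and consequently
\[
3|E(G)|-4|V(G)|=\sum_K(3m_K+r_K-4n_K)
=\sum_K\Bigl(m_K-n_K+\sum_{v\in V(K)}\bigl(d_G(v)-3\bigr)\Bigr).
\]
Suppose that $3|E(G)|<4|V(G)|$. Then some component $T$ contributes a negative term to the last sum. As $m_T\geq n_T-1$, this means that $T$ is a tree and that all its vertices have degree $3$ in $G$.

Let $Z$ be the set of vertices of $D$ with a neighbor in $T$. By criticality, $\hat G-(V(T)\cup Z)$ has a coloring; fix one. Each $z\in Z$ is the middle vertex of a path $uzv$ with $u\in V(T)$. If $v\in V(T)$, put a link between $u$ and $v$ with the sign of this path. Otherwise $v$ is already colored, since $D$ is independent, and we ban at $u$ the color that $v$ excludes along this path.

Now $T$ is a constrained tree with all loads equal to $3$. By Observation~\ref{obs:path}, a coloring of it would extend to $Z$ and complete a coloring of $\hat G$, which is impossible. So $T$ is exceptional by Lemma~\ref{lem:tree}, and $V(T)\cup Z$ induces a copy of $\hat W$. As $T$ has no ban, no edge leaves this copy. Since $G$ is connected, the copy is all of $\hat G$.
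\end{proof}

\section{Tightness and application to planar graphs}\label{sec:tight}

The following examples from~\cite{NPW22} attain the bound. Take a cycle of odd length $l\geq3$ and replace each edge by two paths of length $2$, one of each sign. The result has $3l$ vertices and $4l$ edges. It has no coloring, because by~\eqref{eq:link} the types would have to alternate around the odd cycle. Now delete an edge from one of the two paths that replace $uv$. We may then let the types alternate everywhere except between $u$ and $v$, and choose $s(u)+s(v)$ to be the sign of the other path. This extends to a coloring, so the signed graph is $C_{-4}$-critical.

A signed bipartite simple graph that does not map to $C_{-4}$ has a $C_{-4}$-critical subgraph. Theorem~\ref{thm:main} therefore gives:

\begin{corollary}[\cite{NPW22}]
A signed bipartite simple graph maps to $C_{-4}$ if it contains no copy of $\hat W$ and all its subgraphs have average degree less than $\frac83$.
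\end{corollary}

By Euler's formula, this covers all signed bipartite planar graphs of girth at least $8$. In~\cite{NPW22}, Theorem~\ref{thm:main} is combined with the folding lemma of~\cite{NRS13} to show that it suffices for the negative cycles to have length at least $8$. Naserasr~\cite{Na26} has recently obtained this planar statement, and its analogue for every negative even cycle, by a different route through circular flows.

\end{document}
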